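# Stein couplings give Gaussian couplings in L^p, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the basic normal approximation bound of Stein's method holds for the Wasserstein distance of every order $1<p<\infty$. It holds for every Stein coupling, with no boundedness or symmetry assumption. The constant is independent of the dimension and polynomial in $p$ for $p\ge2$. This gives two-sided Gaussian moment estimates and Cramér-type tail asymptotics. We deduce the optimal rate $n^{-1/2}$ in the multivariate $\mathcal W_p$ central limit theorem for locally dependent vectors with $p+2$ moments. The same rate holds for absolutely regular sequences and geometrically ergodic Markov chains, and for neighbourhood statistics of sparse random graphs.

## 1. Introduction

Throughout, $Z$ is standard Gaussian in $\mathbb R^d$, $1<p<\infty$ and $q=p/(p-1)$. We write $\mathcal W_p(X,Y)$ for the infimum of $\|X-Y\|_p$ over all couplings. The symbol $|\cdot|$ is the Euclidean or Hilbert–Schmidt norm, and $\|\cdot\|$ is the operator norm of a multilinear map.

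**The letter $C$ denotes constants that are absolute when $p\ge2$ and depend only on $p$ when $p<2$.** Constants $K$ may depend on the fixed parameters of a statement, but not on $n$.

Let $W,W',G,R$ be random vectors and put $D=W'-W$. Assume that $W\in L^p$ and $E(|G||D|+|R|)<\infty$. Following Chen and Röllin [CR], these vectors form an *approximate Stein coupling* if

$$E[G\cdot(F(W')-F(W))]=E[(W+R)\cdot F(W)] \tag{1}$$

for all bounded $F\in C^2(\mathbb R^d;\mathbb R^d)$ with two bounded derivatives. This covers exchangeable pairs, size-bias couplings and local dependence. For $d=1$, the basic bound of Stein's method is

$$\mathcal W_1(W,Z)\lesssim \|E[R\mid W]\|_1+\|E[GD\mid W]-1\|_1+E|G|D^2. \tag{2}$$

Barbour, Ross and Wen [BRW] asked what (1) says about moments and tails when $D$ is unbounded. They proved upper bounds on central moments for $d=1$, which are nearly Gaussian when suitable error terms are small. We show that $W$ is in fact close to a Gaussian in $L^p$.

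### Previous results

- **Independent summands.** The rate $n^{-1/2}$ in $\mathcal W_p$ under $p+2$ moments is due to Rio [R1] and Bobkov [Bob] for $d=1$. It is due to Bonis [Bon] for $d\ge2$ and $p\ge2$; see also [FSWW].
- **General bounds.** The known Stein-type bounds for $\mathcal W_p$ use a Stein kernel [LNP], a pair with equal marginals [Bon], or an exchangeable pair [FK].
- **Dependent summands, $d=1$.** Optimal rates are known under local dependence [F, LA1] and under several weak dependence conditions [LA2, HL, J]. The proofs use quantile couplings or Rio's one-dimensional comparison with Zolotarev's metric.
- **Dependent summands, $d\ge2$ and $p\ge2$.** Fang and Koike [FK] obtained $n^{-1/2}\log n$ for *bounded* locally dependent vectors. Under $p+2$ moments, Zhang and Xie [ZX] obtained $n^{-1/4}$ for $M$-dependent sequences and for geometrically ergodic Markov chains. They obtained the optimal rate for $p=1$.

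### Main results

**Theorem 1.** (a) Every approximate Stein coupling satisfies

$$\mathcal W_p(W,Z)\le Cp^3\Big(\big\|E[R\mid W]\big\|_p+\big\|E[GD^{\mathsf T}\mid W]-I\big\|_p+\big\|E[\,|G||D|^2\mid W]\big\|_p\Big)+Cp\,\big(E|G||D|^{p+1}\big)^{1/p}.$$

(b) Suppose that $R=0$ and $E[GD^{\mathsf T}]=I$. Let $W''$ have the law of $W$ and be independent of $(G,D)$. Then, with $S=|D|+|W''-W|$,

$$\mathcal W_p(W,Z)\le Cp^3\,(E|G||D|)^{1/q}\,\big(E|G||D|S^p\big)^{1/p}.$$

Setting $p=1$ formally in (a) gives (2).

Any bound on $\mathcal W_p$ controls moments from both sides, since $\big|\|\varphi(W)\|_p-\|\varphi(Z)\|_p\big|\le\mathcal W_p(W,Z)$ for every 1-Lipschitz $\varphi$. It also controls tails. By [FK, Theorem 2.2], if $d=1$ and $\mathcal W_p(W,Z)\le Ap^\nu\delta$ for all $p\ge2$, then

$$\left|\frac{P(W>x)}{P(Z>x)}-1\right|\le K_{A,\nu}(1+x)(1+|\log\delta|+x^2)^\nu\delta\qquad\text{for }0\le x\le\delta^{-1/(2\nu+1)}. \tag{3}$$

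Theorem 1 follows from a criterion that does not mention couplings. A *weight* is a 1-Lipschitz function $m$ on $\mathbb R^d$ with $0<\inf m\le\sup m<\infty$. A field $F\in C^2(\mathbb R^d;\mathbb R^d)$ is *controlled by $m$* if

$$|F|,\quad|\nabla F|,\quad\|\nabla^2F\|\ \le\ m^{p-1}\qquad\text{everywhere.}$$

**Theorem 2.** Let $W\in L^p$ and $a,b\ge0$. Suppose that

$$E[W\cdot F(W)-\operatorname{div}F(W)]\le a\,\|m(W)\|_p^{p-1}+b^p \tag{4}$$

for every weight $m$ and every $F$ controlled by $m$. Then $\mathcal W_p(W,Z)\le C(p^3a+b)$.

Only two derivatives of $F$ appear, however large $p$ is, so no higher cumulants have to be matched. We give three applications.

A *dependency graph* for $(X_i)$ is a graph on the index set such that disjoint sets of indices with no edge between them give independent families.

**Theorem 3 (local dependence).** Let $W=\sum_iX_i$ be a finite sum of centred vectors with $\operatorname{Cov}W=I$. Suppose that $(X_i)$ has a dependency graph of maximal degree at most $\Delta-1$. Put $L_s=\Delta^{s-1}\sum_iE|X_i|^s$. Then

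$$\mathcal W_p(W,Z)\le C\big(p^3L_3+p\,L_{p+2}^{1/p}\big).$$

For fixed $\Delta$ and $n$ summands of size $n^{-1/2}$ in $L^{p+2}$, this is $O(n^{-1/2})$.

The bound is sharp up to its dependence on $p$. Take $d=1$ and $1\le M\le\sqrt n$. Let the $X_i$ be independent, equal to $\pm M/\sqrt n$ with probability $1/(2M^2)$ each and to $0$ otherwise. Then $L_3=L_{p+2}^{1/p}=M/\sqrt n$, and $W$ lives on a lattice of that span. Splitting each summand into $\Delta$ equal parts changes neither $W$ nor $L_s$, so the powers of $\Delta$ are also sharp. The moment order $p+2$ cannot be lowered even for i.i.d. summands [J, Proposition 2.14].

For the next result, let $\beta(k)$ be the absolute regularity coefficient. It is the maximum over $i$ of the total variation distance between the joint law of $(X_j)_{j\le i}$ and $(X_j)_{j\ge i+k}$ and the product of their laws.

**Theorem 4 (mixing).** Let $s>p+2$. There is $\nu=\nu(p,s)$ with the following property. Let $W=X_1+\dots+X_n$ with $EX_i=0$, $\|X_i\|_s\le\delta$ and $\operatorname{Cov}W=I$. If $\beta(k)\le ck^{-\nu}$ for $k\ge1$, then

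$$\mathcal W_p(W,Z)\le K(p,s,c)\,n\delta^3.$$

For example, let $(\xi_i)$ be a Markov chain with $\|P^k(x,\cdot)-\pi\|_{TV}\le V(x)\rho^k$, where $\rho<1$ and $\sup_iEV(\xi_i)<\infty$. Then $\beta(k)\le K\rho^k$. Suppose that $|h_i|^s\le V$ and that $\sum_{i\le n}h_i(\xi_i)$ has covariance at least $c_0nI$. The standardised sum then converges at the rate $n^{-1/2}$ in $\mathcal W_p$. This settles the optimal rate in a question of Srikant discussed in [ZX].

Our last application is the main example of [BRW].

**Theorem 5 (sparse random graphs).** Let $\mathcal N_r(i)$ be the rooted subgraph of $G(n,\lambda/n)$ induced by the vertices within distance $r$ of $i$. Let $U$ be an $\mathbb R^d$-valued function of rooted graphs with $|U(H)|\le c|V(H)|^\alpha$, where $\alpha\ge0$. Put $T=\sum_iU(\mathcal N_r(i))$, and assume that $\Sigma=\operatorname{Cov}T\succeq c_0nI$. Then for all $p\ge2$,

$$\mathcal W_p\big(\Sigma^{-1/2}(T-ET),Z\big)\le K(\lambda,r,\alpha,c,c_0)\,p^{4+\alpha}n^{-1/2}.$$

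For $d=1$, [BRW] gives $\|T-ET\|_p\le K\sqrt n\,p^{(1+2\alpha)r+1/2}$. Writing $\sigma^2=\operatorname{Var}T$, we obtain

$$\big|\,\|T-ET\|_p/\sigma-\|Z\|_p\big|\le Kp^{4+\alpha}n^{-1/2}.$$

By (3), we also get $P(T-ET>x\sigma)\sim P(Z>x)$ uniformly for $0\le x=o(n^{1/(18+4\alpha)})$. Neither exponent depends on $r$.

The method also extends Rio's inequality [R1] to all dimensions. The case $p=2$ is due to Bołbotowski and Bouchitté [BB], and [ZX] lists the general case as an obstacle. Put $l=\lceil p\rceil-1$. Zolotarev's distance $\zeta_p(X,Y)$ is the supremum of $Eu(X)-Eu(Y)$ over $u\in C^l$ with $\|\nabla^lu(x)-\nabla^lu(y)\|\le|x-y|^{p-l}$.

**Corollary 6.** For all $X,Y\in L^p(\mathbb R^d)$, we have $\mathcal W_p(X,Y)^p\le K(p,d)\,\zeta_p(X,Y)$.

**What is not claimed.** We do not claim that the factor $p^3$, the resulting range of $x$, or the exponent $\nu(p,s)$ is optimal. For independent summands and $p\ge2$, better dependence on $p$ and $d$ is known [Bon, FK, FSWW].

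**Outline.** Section 2 controls $\mathcal W_p$ by linear tests against functions whose gradient is dominated by a power of a weight. Sections 3 and 4 smooth these functions and solve the Stein equation for them.

For $d\ge2$, a bound on the gradient of the test function does not give a uniform bound on $\nabla^2F$. This is the usual source of a logarithmic loss (see [ZX]). However, $\nabla^2F$ is bounded in $L^q$ by Meyer's inequalities. We convert that bound into a pointwise bound by a new weight.

## 2. A linear dual bound for $\mathcal W_p$

A *test pair* $(h,w)$ consists of a weight $w$ and a bounded Lipschitz function $h$ with $|\nabla h|\le w^{p-1}$ almost everywhere. For $X,Y\in L^p$ and $\eta>0$, define

$$\Lambda=\Lambda(X,Y,\eta)=\sup_{(h,w)}\frac{Eh(X)-Eh(Y)}{Ew(Y)^p+\eta^p}.$$

Put $\varepsilon=\mathcal W_p(X,Y)$. We have $h(x)-h(y)\le|x-y|(w(y)+|x-y|)^{p-1}$. By Hölder's inequality, the numerator is at most $\varepsilon(\|w(Y)\|_p+\varepsilon)^{p-1}$. Hence $0\le\Lambda<\infty$.

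For every weight $m$, the pair $(m^p/p,m)$ is a test pair. Therefore

$$Em(X)^p\le(1+p\Lambda)\big(Em(Y)^p+\eta^p\big). \tag{5}$$

**Proposition 7.** If $p\Lambda\le2^{-8}$, then $\mathcal W_p(X,Y)\le2^{17}\eta$.

*Proof.* Suppose that $\varepsilon>2^{17}\eta$. For a bounded continuous $\psi$ and integers $k\ge0$, put

$$u_k(x)=\inf_z\{\psi(z)+4^k|x-z|^p\},\qquad g_k=\psi-u_k\ge0,\qquad\gamma_k=Eg_k(Y).$$

By Kantorovich duality [V, Theorem 5.10], we can choose $\psi$ with $Eu_0(X)-E\psi(Y)\ge\varepsilon^p/2$. Since $u_k\ge u_0$,

$$\varepsilon^p/2+\gamma_k\le Eu_k(X)-Eu_k(Y). \tag{6}$$

Let $P=\lceil p\rceil$. For $k\ge P$ we have $u_0(x)\le u_k(y)+2^{p-1}|x-y|^p$. Integrating against an optimal coupling gives

$$\gamma_k\le2^P\varepsilon^p\qquad(k\ge P). \tag{7}$$

*A weight for $u_k$.* Fix $k$ with $3P<k\le4P$. For each $x$, choose a minimiser $z(x)$ in the definition of $u_k(x)$, and set $r(x)=|x-z(x)|$. The function $r$ is bounded, and

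$$u_k(y)-u_k(x)\le4^k\big((r(x)+|x-y|)^p-r(x)^p\big).$$

So the bounded function $u_k$ is Lipschitz, with $|\nabla u_k|\le p4^kr^{p-1}$ almost everywhere. Define

$$w(y)=\sup_x\{r(x)/2-|x-y|\}.$$

This function is bounded and 1-Lipschitz, and $w\ge r/2$. We claim that

$$4^k(2w)^p\le4\sum_{j=0}^{P-1}16^{-j}g_{k-j-2}. \tag{8}$$

To prove (8) at $y$, it suffices to bound $4^k(r-2t)^p$, where $r=r(x)$ and $t=|x-y|<r/2$. Let $j$ be the integer with $4^j\le(1+t/r)^p<4^{j+1}$, so that $0\le j<P$. Since $1-2s\le(1+s)^{-2}$ for $s\ge0$,

$$(r-2t)^p\le16^{-j}r^p.$$

With $z=z(x)$, minimality gives $\psi(y)+4^kt^p\ge\psi(z)+4^kr^p$. Also,

$$u_{k-j-2}(y)\le\psi(z)+4^{k-j-2}(r+t)^p\le\psi(z)+4^{k-1}r^p.$$

As $t^p\le r^p/2$, these two inequalities give $g_{k-j-2}(y)\ge4^{k-1}r^p$. This proves (8).

*Iteration.* Apply the definition of $\Lambda$ to $h=u_k/(p4^k2^{p-1})$ and the weight $w+s$, and let $s\downarrow0$. Since $k\le8p$, we have $4^k(2\eta)^p\le(2^{17}\eta)^p<\varepsilon^p$. So (6) and (8) give

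$$\varepsilon^p/2+\gamma_k\le2^{-7}\sum_{j=0}^{P-1}16^{-j}\gamma_{k-j-2}+2^{-9}\varepsilon^p\qquad(3P<k\le4P). \tag{9}$$

Put $B=2^P8^{3P}\varepsilon^p$. By (7), $\gamma_k\le B8^{-k}$ for $P\le k\le3P$. If this bound holds at the indices $P,\dots,k-1$, then the first term on the right of (9) is at most

$$2^{-7}\cdot64\cdot2\cdot B8^{-k}=B8^{-k}.$$

By induction the bound holds up to $k=4P$. At $k=4P$, (9) gives $\varepsilon^p/2\le4^{-P}\varepsilon^p+2^{-9}\varepsilon^p$, a contradiction. ∎

## 3. Smoothing a test function

**Lemma 8.** For every test pair $(h,w)$ there is a bounded $\tilde h\in C^1$ with Lipschitz gradient such that

$$|\tilde h-h|\le2^{-12}w^p/p,\qquad|\nabla\tilde h|\le Cw^{p-1},\qquad\|\nabla^2\tilde h\|\le Cp\,w^{p-2}\ \text{ a.e.}$$

*Proof.* We use the regularisation of Lasry and Lions [LL]. For $a,L>0$, put

$$T_{a,L}u(x)=\sup_{|y|\le4a}\ \inf_{|z|\le4a}\Big\{u(x+y+z)+\frac{L|z|^2}{4a}-\frac{L|y|^2}{2a}\Big\}.$$

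If $u$ is bounded and $L$-Lipschitz, the restrictions on $y$ and $z$ have no effect. In that case, by [LL], $T_{a,L}u$ is $C^{1,1}$ and

$$|T_{a,L}u-u|\le La,\qquad|\nabla T_{a,L}u|\le L,\qquad\|\nabla^2T_{a,L}u\|\le L/a. \tag{10}$$

The value $T_{a,L}u(x)$ depends only on the values of $u$ within distance $8a$ of $x$. By Lipschitz extension, (10) therefore holds on $B(x_0,a)$ whenever $u$ is $L$-Lipschitz on $B(x_0,9a)$.

*A partition of unity.* For $k\in\mathbb Z$, let $\ell_k=e^{k/p}$ and $b_k=(\ell_{k+1}-\ell_k)/3\ge\ell_k/(3p)$. Fix a smooth $\varphi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Set

$$\varphi_k=\varphi\big((T_{b_k,1}w-\ell_k)/b_k\big),\qquad\chi_k=\varphi_{k-1}-\varphi_k.$$

Then $\varphi_k=0$ where $w\le\ell_k$, and $\varphi_k=1$ where $w\ge\ell_{k+1}$. Thus only finitely many $\chi_k$ are nonzero, and $\sum_k\chi_k=1$. The function $\chi_k$ is supported in $E_k=\{\ell_{k-1}\le w\le\ell_{k+1}\}$, and

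$$|\nabla\chi_k|\le Cp/\ell_k,\qquad\|\nabla^2\chi_k\|\le Cp^2/\ell_k^2.$$

Each point lies in at most three of the sets $E_k$. On $E_k$, the numbers $w^j$ and $\ell_k^j$ differ by a factor of at most $e^2$ for $|j|\le2p$.

*Gluing.* Let $0<\tau\le1/p$. Within distance $9\tau\ell_k$ of $E_k$ we have $w\le e^{10/p}\ell_k$, and hence $|\nabla h|\le e^{10}\ell_k^{p-1}$. So (10) applies near $E_k$ to

$$h_k=T_{\tau\ell_k,\;e^{10}\ell_k^{p-1}}\,h.$$

Put $\tilde h=\sum_k\chi_kh_k$. Then $|\tilde h-h|\le C\tau w^p$.

The derivatives of the $\chi_k$ sum to zero. In the product rule, each undifferentiated $h_k$ may therefore be replaced by $h_k-h$. This gives

$$|\nabla\tilde h|\le C(1+p\tau)w^{p-1},\qquad\|\nabla^2\tilde h\|\le C(\tau^{-1}+p+p^2\tau)w^{p-2}.$$

Take $\tau$ to be a sufficiently small constant multiple of $1/p$. ∎

We also record an elementary fact.

**(H)** Let $0<\alpha\le1$, let $w$ be a weight and let $u$ be Lipschitz. If $\|u\|\le w^\alpha$ and $\|\nabla u\|\le w^{\alpha-1}$, then $\|u(x)-u(y)\|\le6|x-y|^\alpha$.

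Indeed, if $|x-y|\le w(x)/2$, then $w\ge|x-y|$ on the segment from $x$ to $y$, and we use the gradient bound. Otherwise $w(x),w(y)\le3|x-y|$, and we use the bound on $u$.

## 4. Solving the Stein equation

Let $P_tu(x)=Eu(e^{-t}x+\sqrt{1-e^{-2t}}Z)$ be the Ornstein–Uhlenbeck semigroup, and write $P_t=e^{-t\mathsf N}$. In this section, $L^s$ norms of functions refer to the standard Gaussian measure. We use three classical facts, all independent of the dimension.

**(A) Maximal inequality** (Rota; see [S, Chapter IV]). For $s>1$,
$$\big\|\sup_t|P_tu|\big\|_s\le\tfrac s{s-1}\|u\|_s.$$

**(B) Meyer's inequality, with a linear constant** [CD]. For $c\in\{1,2\}$, the operator $\mathcal R_c=\nabla(c+\mathsf N)^{-1/2}$ satisfies
$$\|\mathcal R_cu\|_q\le C\max(p,q)\|u\|_q.$$
The same holds for vector-valued $u$, with Hilbert–Schmidt norms. To see this, apply the scalar inequality to $\sum_i\xi_iu_i$, with independent standard Gaussians $\xi_i$, and average.

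**(C) Hypercontractivity.** A vector-valued polynomial $H$ of degree $k$ satisfies $\|H\|_{2p}\le(2p)^{k/2}\|H\|_2$.

**Proposition 9.** Let $(h,w)$ be a test pair and let $\tilde h$ be as in Lemma 8. There are a field $F$ and a weight $m$ such that $F/(Cp)$ is controlled by $m$,

$$x\cdot F(x)-\operatorname{div}F(x)=\tilde h(x)-E\tilde h(Z),\qquad\text{and}\qquad Em(Z)^p\le Cp\,Ew(Z)^p.$$

*Proof.* Put $g=\nabla\tilde h$, and take the generator solution of Barbour and Götze,

$$F=\int_0^\infty e^{-t}P_tg\,dt=(1+\mathsf N)^{-1}g.$$

Since $g$ is bounded and Lipschitz, $F$ is bounded and $C^2$, with two bounded derivatives. The equation follows from $\nabla P_t\tilde h=e^{-t}P_tg$ and $\partial_tP_t\tilde h=(\operatorname{div}-x\cdot{})\nabla P_t\tilde h$.

*Step 1: a maximal weight.* Let $r=p-\min\{1,p-1\}/2$ and $s=r/(p-1)$. Then $1<r<p$ and $s>1$, and the exponent conjugate to $s$ is at most $2p$. Define

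$$w_*=\sup_{t\ge0}(P_tw^r)^{1/r}.$$

By Minkowski's inequality, $w_*$ is a weight. By (A),

$$Ew_*(Z)^p\le\Big(\frac p{p-r}\Big)^{p/r}Ew(Z)^p\le Cp\,Ew(Z)^p. \tag{11}$$

Lemma 8 also gives $(P_t|g|^s)^{1/s}\le Cw_*^{p-1}$.

*Step 2: derivatives of the semigroup.* Put $v=\sqrt{e^{2t}-1}$, so that $dt\le v\,dv$ and $\int_0^\infty e^{-t}v^{-1}dt=1$.

By Gaussian integration by parts, a $k$th derivative of $P_tu$ along unit vectors equals

$$v^{-k}E\big[u(e^{-t}x+\sqrt{1-e^{-2t}}Z)\,H(Z)\big],$$

where $H$ is a polynomial of degree $k$ with $\|H\|_2\le\sqrt{k!}$. Similarly, for a matrix $M$ with $|M|=1$, we have $\langle M,\nabla P_tg\rangle=v^{-1}E[g(\cdots)\cdot MZ]$ and $\|MZ\|_2=1$. Hölder's inequality and (C) give

$$|P_tg|\le Cw_*^{p-1},\qquad|\nabla P_tg|\le Cp^{1/2}v^{-1}w_*^{p-1},\qquad\|\nabla^3P_tg\|\le Cp^{3/2}v^{-3}w_*^{p-1}. \tag{12}$$

In particular,

$$|F|+|\nabla F|\le Cp^{1/2}w_*^{p-1}. \tag{13}$$

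For the second derivative we claim that

$$\|\nabla^2P_tg\|\le\begin{cases}Cp^{3/2}v^{-1}w_*^{p-2},&p\ge2,\\ Cv^{p-3},&p<2.\end{cases} \tag{14}$$

For $p\ge2$, write $\nabla P_tg=e^{-t}P_t\nabla g$ and integrate by parts once. Then use $\|\nabla g\|\le Cpw^{p-2}$ and $(p-2)s\le r$.

For $p<2$, (H) shows that $g$ is $(p-1)$-Hölder with constant $C$. Let $u$ be the component of $g$ along a unit vector. The function $u_1(x)=\inf_y\{u(y)+Cv^{p-2}|x-y|\}$ is $Cv^{p-2}$-Lipschitz, and $|u-u_1|\le Cv^{p-1}$. Integrating by parts once for $u_1$ and twice for $u-u_1$ gives (14).

*Step 3: oscillation of $\nabla^2F$.* We claim that for all $x,z$,

$$\|\nabla^2F(x)-\nabla^2F(z)\|\le Cp\,\rho^{p-1},\qquad\text{where }\rho=w_*(z)+|x-z|. \tag{15}$$

Split the integral defining $F$ at $v_0=\rho/\sqrt p$. Since $w_*(x),w_*(z)\le\rho$, (14) shows that the range $v\le v_0$ contributes at most $Cp\rho^{p-1}$.

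For $v>v_0$, integrate the last bound in (12) along the segment from $z$ to $x$, using

$$\int_0^{|x-z|}(w_*(z)+y)^{p-1}dy\le\rho^p/p.$$

This range contributes at most $Cp^{1/2}\rho^p\int_{v_0}^\infty v^{-2}dv=Cp\rho^{p-1}$. This proves (15).

*Step 4: the weight $m$.* Differentiation lowers the Hermite degree by one, so $\nabla(1+\mathsf N)^{-1/2}=(2+\mathsf N)^{-1/2}\nabla$. Hence $\nabla^2F=\mathcal R_2\mathcal R_1g$. By (B),

$$E\big(\|\nabla^2F(Z)\|/p\big)^q\le(Cp)^qE|g(Z)|^q\le Cp\,Ew(Z)^p. \tag{16}$$

For $p\ge2$, the last step uses $q\le2$ and $p^q\le2p$. Define

$$m_0=\max\big\{w_*,\ (\|\nabla^2F\|/p)^{1/(p-1)}\big\},\qquad m(x)=\inf_z\{m_0(z)+|x-z|\}.$$

Then $m$ is a weight, and $w_*\le m\le m_0$. So (11) and (16) give $Em(Z)^p\le CpEw(Z)^p$.

By (15), $\|\nabla^2F(x)\|\le Cp(m_0(z)+|x-z|)^{p-1}$ for every $z$. Thus $\|\nabla^2F\|\le Cp\,m^{p-1}$. Together with (13), this shows that $F/(Cp)$ is controlled by $m$. ∎

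## 5. Proofs of the general results

**Proof of Theorem 2.** Let $\eta>0$ and $\Lambda=\Lambda(W,Z,\eta)$. Fix a test pair $(h,w)$, take $\tilde h,F,m$ as above, and put $V=Ew(Z)^p+\eta^p$. By Lemma 8, Proposition 9 and (4),

$$Eh(W)-Eh(Z)\le\frac{2^{-12}}p\big(Ew(W)^p+Ew(Z)^p\big)+Cp\big(a\|m(W)\|_p^{p-1}+b^p\big).$$

By (5), $Ew(W)^p\le(1+p\Lambda)V$ and $Em(W)^p\le Cp(1+p\Lambda)V$. Since $V\ge\eta^p$, the second bound gives

$$\|m(W)\|_p^{p-1}\le Cp(1+p\Lambda)V/\eta.$$

Multiply by $p/V$ and take the supremum over test pairs. This gives

$$p\Lambda\le\big(2^{-11}+Cp^3a/\eta+Cp^2(b/\eta)^p\big)(1+p\Lambda).$$

If $\eta>C'(p^3a+b)$ for a sufficiently large constant $C'$, the first factor on the right is at most $2^{-10}$. Since $\Lambda<\infty$, it follows that $p\Lambda\le2^{-9}$. Proposition 7 completes the proof. ∎

From now on, $\mathcal S(F)$ denotes the left side of (4), and $F$ is controlled by $m$. We repeatedly use

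$$(x+y)^{p-1}\le e\,x^{p-1}+(2p)^{p-1}y^{p-1}\qquad(x,y\ge0), \tag{17}$$

which follows by considering separately $y\le x/p$ and $y>x/p$.

**Proof of Theorem 1.** (a) By (1) and Taylor's formula,

$$\mathcal S(F)\le-E[R\cdot F(W)]+E\langle GD^{\mathsf T}-I,\nabla F(W)\rangle+E|G||D|^2(m(W)+|D|)^{p-1}.$$

Apply (17), condition on $W$, and use Hölder's inequality. Then (4) holds with $a$ equal to $e$ times the sum of the three norms in the statement, and $b^p=(2p)^{p-1}E|G||D|^{p+1}$.

(b) By independence, $E\operatorname{div}F(W)=E[G\cdot\nabla F(W'')D]$. Hence

$$\mathcal S(F)=\int_0^1E\big[G\cdot\big(\nabla F(W+tD)-\nabla F(W'')\big)D\big]dt\le E|G||D|S\,(m(W'')+S)^{p-1}.$$

Put $\kappa=E|G||D|$ and $A=E|G||D|S^p$. Apply (17), and then Hölder's inequality for the measure $|G||D|\,dP$. Using independence again,

$$\mathcal S(F)\le eA^{1/p}\kappa^{1/q}\|m(W)\|_p^{p-1}+(2p)^{p-1}A.$$

Since $\kappa\ge E[G\cdot D]=d\ge1$, Theorem 2 gives the claim. ∎

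**Proof of Corollary 6.** In the proof of Lemma 8, replace $T_{a,L}$ by convolution with a standard mollifier of radius $a$. Its $j$th derivative on locally $L$-Lipschitz functions is at most $KLa^{1-j}$. The same construction then gives a smooth $\tilde h$ with

$$|\tilde h-h|\le2^{-12}w^p/p,\qquad\|\nabla^j\tilde h\|\le Kw^{p-j}\quad(1\le j\le l+1).$$

By (H), $\nabla^l\tilde h$ is $(p-l)$-Hölder with constant $K$. So $E\tilde h(X)-E\tilde h(Y)\le K\zeta_p(X,Y)$. With (5), this gives

$$p\Lambda\le2^{-11}(1+p\Lambda)+K\zeta_p(X,Y)/\eta^p.$$

Apply Proposition 7 with any $\eta^p>2^{11}K\zeta_p(X,Y)$. ∎

## 6. Local dependence: proof of Theorem 3

We use the decomposition of Barbour, Karoński and Ruciński [BKR]. Let $N_i$ be the closed neighbourhood of $i$, so $|N_i|\le\Delta$, and put $Y_i=\sum_{j\in N_i}X_j$. Let $W_{ij}$ be the sum of the $X_l$ with $l\notin N_i\cup N_j$. Define $W_{ijk}$ in the same way with three neighbourhoods. Let $(X_i^*)$ be an independent copy of $(X_i)$.

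Since $X_i$ is centred and independent of $W-Y_i$, and $\operatorname{Cov}W=I$,

$$\mathcal S(F)=\sum_i\sum_{j\in N_i}\Big(\int_0^1E[X_i\cdot\nabla F(W-tY_i)X_j]\,dt-E[X_i^*\cdot\nabla F(W)X_j^*]\Big).$$

If both arguments of $\nabla F$ are replaced by $W_{ij}$, the two terms cancel. The error in this replacement gives

$$\mathcal S(F)\le\sum_{(i,j,k)}E\big[V\,(m(W_{ijk})+T)^{p-1}\big].$$

The sum runs over all triples with $j\in N_i$ and $k\in N_i\cup N_j$, and for each triple

$$V=(|X_i||X_j|+|X_i^*||X_j^*|)\,|X_k|,\qquad T=\sum_{l\in N_i\cup N_j\cup N_k}|X_l|.$$

Now $V$ is independent of $W_{ijk}$, and $m(W_{ijk})\le m(W)+T$. Two applications of (17) bound each summand by

$$e^2\,EV\,\|m(W)\|_p^{p-1}+(2p)^{p-1}\big(e\,EV\,ET^{p-1}+E[VT^{p-1}]\big). \tag{18}$$

A given index occupies a given position in at most $2\Delta^2$ triples. By the arithmetic–geometric mean inequality, $\sum EV\le4L_3$.

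For the remaining terms, put $y_l=\|X_l\|_{p+2}$, and define $\bar y$ by

$$\bar y^{\,p+2}=(3\Delta)^{-1}\sum_{l\in N_i\cup N_j\cup N_k}y_l^{p+2}.$$

Then $\|T\|_{p+2}\le3\Delta\bar y$. By Hölder's inequality, both $EV\,ET^{p-1}$ and $E[VT^{p-1}]$ are at most

$$2y_iy_jy_k(3\Delta\bar y)^{p-1}\le2(3\Delta)^{p-1}\big(y_i^{p+2}+y_j^{p+2}+y_k^{p+2}+\bar y^{\,p+2}\big).$$

A given $l$ belongs to $N_i\cup N_j\cup N_k$ for at most $6\Delta^3$ triples. So the last bracket, summed over all triples, is at most $8\Delta^2\sum_ly_l^{p+2}$.

Summing (18), we obtain (4) with $a=CL_3$ and $b^p=C(6p)^{p-1}L_{p+2}$. Theorem 2 completes the proof. ∎

## 7. Mixing sequences: proof of Theorem 4

Fix $\theta\in(1,q]$ with $\theta(p+2)<s$. Put $\beta(0)=1$ and $\omega_k=(3\beta(k))^{1-1/\theta}$. We choose $\nu$ so large that

$$\sum_k\beta(k)^{\frac1{\theta(p+2)}-\frac1s}+\sum_k(k+1)^{p+5}\omega_k\le K.$$

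*A coupling.* Let $J$ be an interval of indices. Consider $X_J$ and the two groups of variables at distance at least $k$ from $J$, one on each side. The law of the three groups is within $2\beta(k)$ of the product of their laws. The law of the two outer groups is within $\beta(k)$ of the product of theirs. So the absolute regularity coefficient between $X_J$ and the outer groups is at most $3\beta(k)$.

We use the maximal coupling theorem of Goldstein and Berbee [R2, Theorem 5.1]. It says that a sequence $(\xi_k)_{k\ge0}$ in a Polish space has a copy $(\xi_k^*)$ independent of $\xi_0$ with the following property. For every $k\ge1$, the probability that the two sequences differ at some index $\ge k$ is the absolute regularity coefficient between $\xi_0$ and $(\xi_j)_{j\ge k}$.

Apply this to $\xi_k=(X_j:\operatorname{dist}(j,J)=k)$. We obtain a copy $X^*$ of $X$, independent of $X_J$, such that

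$$P\big(X_j^*\ne X_j\text{ for some }j\text{ with }\operatorname{dist}(j,J)\ge k\big)\le3\beta(k).$$

Hölder's inequality gives two consequences. First, $W^*=\sum_jX_j^*$ satisfies

$$\|W-W^*\|_{\theta(p+2)}\le K|J|\delta. \tag{19}$$

Second, let $\xi$ be a function of $X_J$, and let $\Psi$ be a function of the variables at distance at least $k$ from $J$. Suppose that they take values in dual normed spaces. Comparing $\Psi(X)$ with $\Psi(X^*)$ gives

$$|E\langle\xi,\Psi\rangle-\langle E\xi,E\Psi\rangle|\le\omega_k\Big(\big\|\,\|\xi\|\,\|\Psi\|\,\big\|_\theta+\|\xi\|_\theta\|\Psi\|_\theta\Big). \tag{20}$$

*A weighted moment bound.* Fix $i$, and put

$$W_k=\sum_{|j-i|\ge k}X_j,\quad Y_k=W_k-W_{k+1},\quad T_k=\sum_{|j-i|\le k}|X_j|,\quad Q_k=T_k(m(W)+T_k)^{p-1}.$$

Let $M=\|m(W)\|_p+\delta$. We claim that

$$\|T_l^{\,j}Q_l\|_\theta\le K(l+1)^{p+2}\delta^{j+1}M^{p-1}\qquad(j=0,1,2). \tag{21}$$

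Take the coupling for the interval of radius $l$ about $i$. Since $m(W)\le m(W^*)+|W-W^*|$,

$$T_l^{\,j}Q_l\le KT_l^{\,j+1}m(W^*)^{p-1}+K(T_l+|W-W^*|)^{p+j}.$$

The two factors in the first term are independent, and $\theta(p-1)\le p$. The second term is controlled by (19). This proves (21).

*Telescoping.* We use a decomposition in the style of Tikhomirov and Sunklodas; compare [HL]. Put $H_k=\int_0^1\nabla F(W_{k+1}+tY_k)\,dt$, so that $F(W)-F(0)=\sum_kH_kY_k$. Since $EX_i=0$ and $\sum_{i,k}E[X_iY_k^{\mathsf T}]=I$,

$$\mathcal S(F)=\sum_i\sum_{k\ge0}E\big[X_i\cdot(H_k-E\nabla F(W))Y_k\big].$$

Let $\Psi_{kk}=H_k-\nabla F(W_{k+1})$, and let $\Psi_{kl}=\nabla F(W_l)-\nabla F(W_{l+1})$ for $l>k$. With bars denoting centring,

$$H_k-E\nabla F(W)=E[H_k-\nabla F(W)]+\sum_{l\ge k}\bar\Psi_{kl}.$$

Here $\|H_k-\nabla F(W)\|\le Q_k$ and $\|\bar\Psi_{kl}\|\le Q_l+EQ_l$. Also, $\bar\Psi_{kl}$ depends only on the $X_j$ with $|j-i|\ge l$.

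We apply (20) in one of two ways.

- If $l\ge2k$, take $\xi=X_iY_k^{\mathsf T}$ with the nuclear norm, and $\Psi=\bar\Psi_{kl}$. The gap is $l-k$.
- If $l<2k$, take $\xi=X_i$ and $\Psi=\bar\Psi_{kl}Y_k$. The gap is $k$.

In both cases one factor is centred and the gap is at least $l/2$. By (21),

$$|E[X_i\cdot\bar\Psi_{kl}Y_k]|\le K\omega_{\lceil l/2\rceil}(l+1)^{p+4}\delta^3M^{p-1}.$$

By (20) with $\xi=X_i$, the term containing $E[H_k-\nabla F(W)]$ satisfies the same bound with $l=k$. Summing over $i$, $k$ and $l$ gives $\mathcal S(F)\le Kn\delta^3M^{p-1}$. Theorem 2 then yields

$$\mathcal W_p(W,Z)\le K\big(n\delta^3+\delta(n\delta^2)^{1/p}\big).$$

Finally, (20) gives $1\le E|W|^2\le Kn\delta^2$. So the second term is at most a constant times the first. ∎

## 8. Random graphs: proof of Theorem 5

We apply the resampling construction of [BRW] twice. Constants $K$ in this section do not depend on $p$.

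Let $\mathcal G_0,\mathcal G_1,\mathcal G_2$ be independent copies of $G(n,\lambda/n)$. Choose a vertex $i$ uniformly and independently. Let $A$ be the ball of radius $r$ about $i$ in $\mathcal G_0$. Let $B$ be the ball of radius $3r$ about $i$ in $\mathcal G_0\cup\mathcal G_1$. Define two new graphs:

- $\mathcal G'$ agrees with $\mathcal G_1$ on the vertex pairs that meet $A$, and with $\mathcal G_0$ elsewhere.
- $\mathcal G''$ agrees with $\mathcal G_2$ on the vertex pairs that meet $B$, and with $\mathcal G_0$ elsewhere.

Let $W,W',W''$ be the values of $\Sigma^{-1/2}(T-ET)$ on $\mathcal G_0,\mathcal G',\mathcal G''$. Write $W=\sum_jX_j$, where $X_j$ is the centred and normalised contribution of vertex $j$. Put $G=-nX_i$.

*This is a Stein coupling.* Condition on $i$. For a fixed set $A_0$, the event $\{A=A_0\}$ and the value of $X_i$ on it are determined by $\mathcal G_0$ on the pairs that meet $A_0$. These are exactly the pairs that are resampled. So $\mathcal G'$ has law $G(n,\lambda/n)$ and is independent of $X_i$. It follows that $E[G\cdot F(W')]=0$, and (1) holds with $R=0$ for every $F$. Taking $F$ linear gives $E[GD^{\mathsf T}]=I$.

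*$W''$ is independent of $(G,D)$.* The $r$-neighbourhood of $j$ is the same in $\mathcal G_0$ and $\mathcal G'$ unless $j$ is within distance $r$ of $A$ in $\mathcal G_0\cup\mathcal G_1$. For such $j$, both neighbourhoods lie in $B$.

Thus, given $i$, the event $\{B=B_0\}$ and the value of $(G,D)$ on it are determined by $\mathcal G_0$ and $\mathcal G_1$ on the pairs that meet $B_0$. As before, $\mathcal G''$ has law $G(n,\lambda/n)$ and is independent of $(G,D)$.

*Moment bounds.* Let $N$ be the size of the ball of radius $5r$ about $i$ in $\mathcal G_0\cup\mathcal G_1\cup\mathcal G_2$. It is stochastically dominated by the total size of generations $0,\dots,5r$ of a branching process with $\operatorname{Bin}(n,\min\{1,3\lambda/n\})$ offspring.

Let $M_k$ be the expected exponential of the total size of generations $0,\dots,k$. Then $M_0=e$ and $M_{k+1}\le\exp(1+3\lambda(M_k-1))$. Hence $Ee^N\le K$, and $\|N\|_s\le Ks$ for all $s\ge1$.

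Every neighbourhood altered by either resampling lies in this ball, both before and after the change. Therefore

$$|G|\le K\sqrt n\,N^\alpha,\qquad S=|D|+|W''-W|\le KN^{1+\alpha}/\sqrt n.$$

It follows that $E|G||D|\le K$ and

$$\big(E|G||D|S^p\big)^{1/p}\le Kn^{-1/2}\big(EN^{(1+\alpha)(p+2)}\big)^{1/p}\le Kp^{1+\alpha}n^{-1/2}.$$

Theorem 1(b) completes the proof. ∎
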